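\documentclass[10pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\dif{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\epsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Im{{\mathsf{Im}}\,}
\def\ord{{\rm ord}_{\rho}\,}
\def\ini{{\rm in}_{\mu}}

\begin{document}

\title{Strongly hyperbolic systems with $C^{\infty}$ coefficients\\
--\;Vanishing of minors and resolvent bounds\;--}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a strongly hyperbolic $m\times m$ first order system with real analytic coefficients it is known that the $(m-1)$-minors of the symbol vanish to order $r-2$ at a characteristic of multiplicity $r$, so that no Jordan block is larger than two. We remove the analyticity assumption by establishing a Levi condition of Ivrii--Petkov type for arbitrary first order systems with smooth coefficients. We also obtain uniform bounds for the resolvent of the symbol, which are new even for analytic coefficients. On the initial plane they allow Jordan blocks of size at most three, and this size occurs.
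\end{abstract}

\smallskip
{\footnotesize Keywords: Strong hyperbolicity, first order system, multiple characteristic, Jordan block, Ivrii--Petkov condition, Cauchy problem.}

\smallskip
{\footnotesize Mathematics Subject Classification 2020: Primary 35L45, Secondary 35L40, 35A27}

\section{Introduction}
\label{sec:intro}

We consider the Cauchy problem
\begin{equation}
\label{eq:CP}
\left\{\begin{array}{l}
Pu=\big(D_t-\sum_{j=1}^dA_j(t,x)D_{x_j}+B(t,x)\big)u=f,\\[6pt]
u=0\quad\text{for}\;\;t<T
\end{array}\right.
\end{equation}
where $D=-i\dif$ and $A_j$, $B$ are complex $m\times m$ matrices of class $C^{\infty}$ near the origin of $\R^{1+d}$. Write $P=L+B$, $X=(t,x)$, $\Xi=(\tau,\xi)$ and
\[
L(X,\Xi)=\tau I-A(X,\xi),\quad A(X,\xi)=\sum_{j=1}^dA_j(X)\xi_j,\quad p=\det L(X,\Xi).
\]
Let $M(X,\Xi)$ be the cofactor matrix, so that $LM=pI$. A real zero $\rho=(\bar X,\bar\tau,\bar\xi)$ of $p$ with $\bar\xi\neq 0$ is a characteristic. Its multiplicity is that of the eigenvalue $\bar\tau$ of $A(\bar X,\bar\xi)$.

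The Cauchy problem for $P$ is called {\it well-posed near the origin} if there are a neighborhood $V$ of the origin and $T_0>0$ with the following property: whenever $|T|\leq T_0$ and $f\in C_0^{\infty}(V)$ vanishes for $t<T$, \eqref{eq:CP} has exactly one solution in $C^{\infty}(V)$. If this is required only for $0\leq T\leq T_0$ we say {\it well-posed for $t\geq 0$}. We call $L$ {\it strongly hyperbolic} (near the origin, or for $t\geq 0$) if this holds for every $B$, where $V$ and $T_0$ may depend on $B$. If $L$ and its transform under $t\mapsto -t$ are both strongly hyperbolic near the origin we say that $L$ is so {\it in both directions}.

Well-posedness forces the eigenvalues of $A$ to be real (\cite{Lax}, \cite{Miz}). For scalar operators Ivrii and Petkov \cite{IP} proved that it also forces the term which is $j$ orders below the principal one to vanish to order $r-2j$ at a characteristic of multiplicity $r$ (see also \cite{Ho1}). Consequently a strongly hyperbolic scalar operator has multiplicity at most $2$ in the interior and at most $3$ on the initial plane. For systems the multiplicity is not restricted, as symmetric systems show, and the question is what takes the place of these conditions.

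If the multiplicities are constant, strong hyperbolicity implies that $A$ is diagonalizable (\cite{Ka}). Well-posedness in $L^2$ implies that $A$ is uniformly diagonalizable (\cite{St}, \cite{Me}), that is
\begin{equation}
\label{eq:strang}
|(\tau I-A(X,\xi))^{-1}|\leq C|\Im\tau|^{-1}.
\end{equation}
In general, however, Jordan blocks do occur in strongly hyperbolic systems. The basic necessary condition is due to Nishitani \cite{Ni3} (see also \cite{Ni4}): if $L$ is strongly hyperbolic {\it and the $A_j$ are real analytic}, then $M$ vanishes to order $r-2$ at each characteristic of multiplicity $r$. For $C^{\infty}$ coefficients it was shown in \cite{Ni1}, \cite{Ni2} that at a multiple characteristic either $M$ vanishes or $p$ is effectively hyperbolic, which covers $r\leq 3$. To our knowledge the case $r\geq 4$ has remained open. Levi conditions on a given $B$ have been obtained for special classes of systems in \cite{BB}, \cite{BN1}, and for analytic systems in \cite{BN2}, by means of a determinant of the localized full symbol.

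Our first result disposes of the analyticity assumption.
\begin{them}
\label{thm:main}
Let $L$ be strongly hyperbolic near the origin. Then at every characteristic $\rho$ with $\bar X$ near the origin, of multiplicity $r$, one has
\[
\dif_{X,\Xi}^{\al}M(\rho)=O,\quad |\al|<r-2.
\]
In particular all Jordan blocks of $A(X,\xi)$ have size at most $2$ for $X$ near the origin and $\xi\in\R^d$.
\end{them}
The proof uses only $m^2+1$ lower order terms, namely $O$ and the matrix units. It rests on a necessary condition for a single $P$. Define the terms of the formal parametrix by
\begin{equation}
\label{eq:Gj}
G_0=L(X,\Xi)^{-1},\qquad G_{j+1}=-G_0\,PG_j
\end{equation}
where $P$ acts in $X$. Then $G_j=M_j/p^{2j+1}$ with smooth $M_j$. Let $\ord$ denote the order of vanishing at $\rho$ in all variables $(X,\Xi)$, and put $\ord G_j=\ord M_j-(2j+1)\,\ord p$.
\begin{them}
\label{thm:levi}
Assume that the Cauchy problem for $P$ is well-posed near the origin. Then for every characteristic $\rho$ with $\bar X$ near the origin there is $C$ such that
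\begin{equation}
\label{eq:levi}
\ord G_j\geq -2j-C,\quad j=0,1,2,\ldots.
\end{equation}
If $L$ is strongly hyperbolic near the origin one can take $C=2$.
\end{them}
For a scalar operator the Ivrii--Petkov conditions give \eqref{eq:levi} for its parametrix, with $C=r$. Thus \eqref{eq:levi} is a form of these conditions which makes sense for every system, without hypotheses on the rank or on the geometry of the characteristic set.

These conditions concern one characteristic at a time. The next result is uniform, and is the $C^{\infty}$ counterpart of \eqref{eq:strang}.
\begin{them}
\label{thm:unif}
{\rm (i)} If $L$ is strongly hyperbolic in both directions, there is a neighborhood $W$ of the origin such that for every $\delta>0$
\[
|(\tau I-A(X,\xi))^{-1}|\leq C_{\delta}|\Im\tau|^{-2-\delta},\quad X\in W,\;\;|\xi|=1,\;\;0<|\Im\tau|\leq 1.
\]
{\rm (ii)} If $L$ is strongly hyperbolic for $t\geq 0$, the same holds in $W\cap\{t\geq 0\}$ with the exponent $-3-\delta$.

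\noindent
If the $A_j$ are real analytic one can take $\delta=0$ in both cases.
\end{them}
\begin{cor}
\label{cor:three}
If $L$ is strongly hyperbolic for $t\geq 0$ then the Jordan blocks of $A(0,x,\xi)$ have size at most $3$ for $x$ near the origin.
\end{cor}
\begin{proof}
By (ii) with $\delta<1$ the poles of the resolvent are real and of order at most $3$. The order of a pole is the size of the largest corresponding block.
\end{proof}
In Section \ref{sec:ex} we show that the exponents $2$ and $3$ are attained, and that (i) excludes analytic systems which satisfy the conclusion of Theorem \ref{thm:main}. We do not know whether (i) holds under the forward assumption alone. The finer conditions of \cite{Ni3}, such as those at involutive characteristics, are not considered here.

\section{Outline of the proofs}

Well-posedness enters only through an a priori estimate with a finite loss of derivatives, which is recalled in Section \ref{sec:apriori}.

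Theorem \ref{thm:unif} is proved in Section \ref{sec:freeze}. After the dilation $X=X_0+hY$ we construct an approximate solution on a time interval of length of order $n$, which is a polynomial in $h$ of degree $O(n)$. At $h=0$ it is essentially given by the exponential of the frozen symbol. The a priori estimate bounds it by a power of $n$ for $n^{-4}\leq h\leq n^{-1-\delta}$. A polynomial of degree $k$ is controlled at $0$ by its values on $[k^{-2},1]$, and also by its values on $k^{-1}\leq |h|\leq 1$. Hence the frozen exponential stays polynomially bounded under perturbations of size $n^{-3-\delta}$, or of size $n^{-2-\delta}$ if negative $h$ is available. This is the origin of the exponents $3$ and $2$.

Theorems \ref{thm:main} and \ref{thm:levi} assume the forward problem only and need another argument. As in \cite{IP} we give the weight $1$ to the increments of $(X,\Xi)$ at $\rho$ and a weight $\mu>2$ to the inverse frequency $h$. The series $G=\sum h^jG_j$ converges formally when $\mu$ is large. In Section \ref{sec:formal} we show that, if convergence breaks down at some $\mu>2$, the homogeneous parts of $G$ for this weight are rational functions of $(X,\Xi,h)$. Here we use fractions in a noncommutative ring of symbols, as in the theory of the Sato--Kashiwara determinant (\cite{SK}, \cite{DT}, \cite{BN2}), though no determinant is taken.

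In Section \ref{sec:poles} we prove that these rational functions have no poles in $\Im\tau<0$. On the other hand, since $\mu>2$, the sum and the sum of squares of the roots of an irreducible factor of a denominator do not depend on $h$. The two facts together show that the denominators are free of $h$, so that convergence does not break down. The proofs are completed in Section \ref{sec:proof}.

\section{A priori estimates}
\label{sec:apriori}

For an integer $N\geq 1$ put $V_N=\{|X|<1/N\}$ and consider the inequality
\[
\sup_{t\leq T}|u|\leq N\sum_{|\al|\leq N}\sup_{t\leq T}|D_X^{\al}Pu|,\quad T\in\R,\;\;u\in C_0^{\infty}(V_N).\tag{E}
\]
We denote by (E$_+$) the same inequality for those $u$ which vanish in $t<0$, and by (E$_{\rm b}$) the inequality with $t\geq T$ in place of $t\leq T$. Each of them persists when $N$ is increased. The following lemma is standard (cf. \cite{IP}, \cite{Ho1}).
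\begin{lem}
\label{lem:E}
If the Cauchy problem for $P$ is well-posed near the origin {\rm (}resp. for $t\geq 0${\rm )} then {\rm (E)} {\rm (}resp. {\rm (E$_+$))} holds with some $N$.
\end{lem}
\begin{proof}
Take a closed ball $K\subset V\cap\{|t|<T_0\}$ centered at the origin. For smooth $f$ supported in $K$ let $u_f$ be the solution of \eqref{eq:CP} with $T=-T_0$. The closed graph theorem gives $\sup_K|u_f|\leq C\|f\|_{C^k}$ with some $k$. By uniqueness $u_f$ vanishes for $t<T$ if $f$ does and $|T|\leq T_0$.

Let $u$ be supported in $K/2$. We may assume $|T|\leq T_0$. Seeley's extension \cite{Se}, followed by a cutoff, gives $f$ supported in $K$ such that $f=Pu$ for $t\leq T$ and $\|f\|_{C^k}\leq C\sum_{|\al|\leq k}\sup_{t\leq T}|D^{\al}Pu|$. Since $u=u_{Pu}$ we have $u=u_f$ for $t\leq T$, which proves (E). For (E$_+$) use $f$ supported in $K\cap\{t\geq 0\}$ and $T\geq 0$.
\end{proof}
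\begin{lem}
\label{lem:baire}
Let $L$ be strongly hyperbolic for $t\geq 0$. There are a constant matrix $B_0$, $0<b\leq 1$ and $N$ such that {\rm (E$_+$)} holds for $L+B_0+B'$ for all constant $B'$ with $|B'|\leq b$. If $L$ is strongly hyperbolic in both directions the same is true for {\rm (E)} and {\rm (E$_{\rm b}$)} simultaneously.
\end{lem}
\begin{proof}
The constant matrices $B$ for which $L+B$ satisfies the inequalities in question with a given $N$ form a closed set. By Lemma \ref{lem:E} these sets cover $\C^{m\times m}$. By Baire's theorem one of them contains a ball.
\end{proof}

\section{Freezing of the coefficients}
\label{sec:freeze}

In this section $P=L+B(X)$, $0\leq b\leq 1$, and we assume that (E) or (E$_+$) holds with the same $N$ for all $P+B'$, where $B'$ is constant and $|B'|\leq b$. Put $W=\{|X|\leq 1/2N\}$. Let $X_0=(t_0,x_0)\in W$, with $t_0\geq 0$ if only (E$_+$) is assumed. Let $\xi\in\R^d$ and ${\bf v}\in\C^m$ be unit vectors. Fix $0<\delta<1$ and an integer $l$ with
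\begin{equation}
\label{eq:l}
\delta(l+1)\geq 6N+7.
\end{equation}
Constants may depend on $\delta$, but not on $X_0$, $\xi$, ${\bf v}$ or the parameters $n$, $h$, $\be$ below.

\subsection{Approximate solutions}

Let $\tilde A_j(Z)$, $\tilde B(Z)$ be the Taylor polynomials of degree $l$ of $A_j(X_0+Z)$, $B(X_0+Z)$. Let $n$ be a large integer, $|h|\leq h_1=n^{-1-\delta}$, and let $\be$ be a constant matrix with $|\be|\leq 1$. With $Y=(\sigma,y)$ put
\[
{\mathcal H}=\sum_{j=1}^d\tilde A_j(hY)D_{y_j}-h\tilde B(hY)-\be.
\]
We use a cutoff of Ehrenpreis type (cf. \cite[Section 1.4]{Ho2}). Let $\chi_n$ be the convolution of the characteristic function of $\{|y|\leq 3n+1\}$ with $3n$ copies of a fixed mollifier supported in the unit ball. Then $\chi_n=1$ in $|y|\leq 1$, $\chi_n=0$ in $|y|\geq 7n$ and $|D^{\al}\chi_n|\leq C^{|\al|}$ for $|\al|\leq 3n$. Define
\[
u_0=\chi_n(y)e^{i\langle y,\xi\rangle}{\bf v},\quad u_{k+1}=i\int_0^{\sigma}{\mathcal H}u_k\,d\sigma',\quad u=\sum_{k=0}^nu_k.
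\]
Then $(D_{\sigma}-{\mathcal H})u=-{\mathcal H}u_n$. Both $u$ and ${\mathcal H}u_n$ are polynomials in $\sigma$, and in $h$, of degree at most $n_1=(l+1)(n+1)$.
\begin{lem}
\label{lem:picard}
There are $C_1, C_2\geq 1$ such that, with $\kappa=1/(C_2e^2)$ and $s=\kappa n$,
\[
|D_y^{\al}u|\leq C_1^{|\al|}e^{C_2\sigma},\quad |D_y^{\al}{\mathcal H}u_n|\leq C_2C_1^{|\al|}e^{-n},\qquad |\al|<2n,\;\;0\leq\sigma\leq s.
\]
Moreover for $h=0$ one has $|u(s,0)-e^{is(A(X_0,\xi)-\be)}{\bf v}|\leq 1$.
\end{lem}
\begin{proof}
Put $[w]_k=\max_{|\al|\leq k}C_1^{-|\al|}\sup_y|D_y^{\al}w|$, where $C_1\geq 1$ is chosen so that $[u_0]_{3n}\leq 1$. For $|y|\leq 7n$ and $0\leq\sigma\leq n$ we have $|hY|\leq 8$. Hence the derivatives $D_y^{\gamma}$ of the coefficients of ${\mathcal H}$ are bounded there by $C|h|^{|\gamma|}$, for all $\gamma$. Since
\[
\sum_{\gamma\leq\al}\binom{\al}{\gamma}|h|^{|\gamma|}=(1+|h|)^{|\al|}\leq e^3,\quad |\al|\leq 3n,
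\]
Leibniz's formula gives $[{\mathcal H}w]_{k-1}\leq C_2[w]_k$ for $1\leq k\leq 3n$ and $w$ supported in $|y|\leq 7n$. We take $C_2\geq |A(X_0,\xi)-\be|$ as well. By induction
\[
[u_k]_{3n-k}\leq (C_2\sigma)^k/k!,\quad k\leq n.
\]
Since $(C_2s)^k/k!\leq e^{-k}$ for $k\geq n$ the two estimates follow. If $h=0$ then $u_k(s,0)=(is(A(X_0,\xi)-\be))^k{\bf v}/k!$, and $\sum_{k>n}e^{-k}\leq 1$ gives the last assertion.
\end{proof}

\subsection{Polynomial bound of approximate solutions}

We need two classical inequalities (see e.g. \cite{DL}). Kolmogorov's inequality states that
\[
\sup|w'|\leq(\pi/2)(\sup|w|)^{1-1/n}(\sup|w^{(n)}|)^{1/n}
\]
for functions on $\R$. Markov's inequality states that $\sup|w'|\leq 2k^2\sup|w|$ for polynomials of degree $k$ on an interval of length at least $1$. Both extend to vector valued $w$ by applying real linear forms.
\begin{lem}
\label{lem:poly}
If $n$ is large, $n^{-4}\leq h\leq h_1$ and $|\be|\leq b|h|$, then
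\[
U=\sup\{|u(\sigma,y)|\;;\;0\leq\sigma\leq s,\;y\in\R^d\}\leq Cn^{6N+4}.
\]
If all $P+B'$ satisfy {\rm (E$_{\rm b}$)} too, this also holds for $n^{-4}\leq -h\leq h_1$.
\end{lem}
\begin{proof}
Let $w=D_y^{\al}u$ with $|\al|\leq N<n$. By Lemma \ref{lem:picard} we have $|D_{y_j}^nw|\leq C^n$ for $0\leq\sigma\leq s$, so Kolmogorov's inequality gives $\sup_y|D_{y_j}w|\leq C(1+\sup_y|w|)$. Hence $|D_y^{\al}u|\leq C(1+U)$ for $|\al|\leq N+1$. By Markov's inequality each derivative in $\sigma$ costs at most a factor $Cn^2$. Thus for $|\al|\leq N+1$
\begin{equation}
\label{eq:deriv}
\begin{split}
|D_Y^{\al}u|\leq Cn^{2|\al|}(1+U),\quad |D_Y^{\al}{\mathcal H}u_n|\leq Cn^{2|\al|}e^{-n},\qquad 0\leq\sigma\leq s,\\
|D_Y^{\al}u|\leq Cn^{2|\al|},\qquad 0\leq\sigma\leq 1.
\end{split}
\end{equation}
Choose $\theta(\sigma)$ equal to $1$ on $[1,s]$ and supported in $[0,s+1]$, with derivatives bounded independently of $n$. Regard $\theta u$ as a function of $X=X_0+hY$. On its support $|hY|\leq 8n^{-\delta}$, so it belongs to $C_0^{\infty}(V_N)$ for large $n$. If $h>0$ it vanishes for $t<t_0$. We have
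\[
h(P+\be/h)(\theta u)=(D_{\sigma}\theta)u-\theta{\mathcal H}u_n+\theta{\mathcal E}u,\quad {\mathcal E}=\sum_j(\tilde A_j-A_j)D_{y_j}+h(B-\tilde B).
\]
The coefficients of ${\mathcal E}$ and their $Y$ derivatives of order at most $N$ are $O(n^{-\delta(l+1)})$ on the support. Apply the a priori estimate for $P+\be/h$ with $T=t_0+hs$, using (E$_{\rm b}$) if $h<0$. Since $D_X=h^{-1}D_Y$ and $|h|^{-1}\leq n^4$, it follows from \eqref{eq:deriv} and \eqref{eq:l} that
\[
U\leq Cn^{4N+4}\big(n^{2N}+n^{2N+2-\delta(l+1)}(1+U)\big)\leq Cn^{6N+4}+Cn^{-1}(1+U).
\]
The last term is absorbed when $n$ is large.
\end{proof}

\subsection{Extrapolation to $h=0$}

\begin{lem}
\label{lem:cheb}
Let $F(h)$ be a vector valued polynomial of degree at most $k$, $k\geq 2$. Then
\[
|F(0)|\leq 9\sup_{h_1/k^2\leq h\leq h_1}|F(h)|,\qquad |F(0)|\leq 9\sup_{h_1/k\leq |h|\leq h_1}|F(h)|.
\]
\end{lem}
\begin{proof}
We may assume that $F$ is real valued and $h_1=1$. If $|F|\leq 1$ on $[a^2,1]$, the extremal property of the Chebyshev polynomial $T_k$ gives
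\[
|F(0)|\leq T_k\Big(\frac{1+a^2}{1-a^2}\Big)\leq\Big(\frac{1+a}{1-a}\Big)^k,
\]
which is at most $9$ for $a=1/k$. For the second inequality apply the first one to the even part of $F$, regarded as a polynomial in $h^2$.
\end{proof}
\begin{prop}
\label{pro:frozen}
Put $\nu=2$ if all $P+B'$ satisfy both {\rm (E)} and {\rm (E$_{\rm b}$)}, and $\nu=3$ otherwise. There are $c, C>0$ such that for large $n$
\[
\big|e^{i\kappa n(A(X_0,\xi)-\be)}\big|\leq Cn^{6N+4},\qquad |\be|\leq c\,b\,n^{-\nu-\delta}.
\]
\end{prop}
\begin{proof}
Choose $c$ such that $h_1/n_1^{\nu-1}\geq c\,n^{-\nu-\delta}$, which exceeds $n^{-4}$ for large $n$. Fix $\be$ and let $F(h)=u(s,0)$. Lemma \ref{lem:poly} bounds $F$ on the set which appears in Lemma \ref{lem:cheb} with $k=n_1$. Hence $|F(0)|\leq Cn^{6N+4}$. Since ${\bf v}$ is arbitrary, the assertion follows from Lemma \ref{lem:picard}.
\end{proof}
Taking $b=0$ and $\pm\xi$ we recover the Lax--Mizohata theorem in the form which will be used below.
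\begin{cor}
\label{cor:real}
If $P$ satisfies {\rm (E)} then $A(X,\xi)$ has only real eigenvalues for $X\in W$. Under {\rm (E$_+$)} the same holds in $W\cap\{t\geq 0\}$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:unif}}

By Lemma \ref{lem:baire} we can apply Proposition \ref{pro:frozen} to $P=L+B_0$ with $b>0$, where $\nu=2$ in case (i) and $\nu=3$ in case (ii). An eigenvalue $\tau$ of $A-\be$ then satisfies $e^{-\kappa n\Im\tau}\leq Cn^{6N+4}$. Hence $\tau I-A+\be$ is invertible whenever
\[
\Im\tau<-C'n^{-1}\log n,\qquad |\be|\leq c\,b\,n^{-\nu-\delta}.
\]
The distance from an invertible matrix to the singular ones is the reciprocal of the norm of its inverse. Therefore $|(\tau I-A)^{-1}|\leq n^{\nu+\delta}/(cb)$ for these $\tau$.

If $\ep=-\Im\tau>0$ is small, take for $n$ the integer part of $\ep^{-1-\delta}$. This gives the bound $C\ep^{-(\nu+\delta)(1+\delta)}$, where $\delta$ is arbitrarily small. For $\Im\tau>0$ replace $(\tau,\xi)$ by $(-\tau,-\xi)$. If $|\Im\tau|$ stays away from $0$ the bound follows from Corollary \ref{cor:real} and compactness.

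Let the $A_j$ be analytic near $W$. The supremum of $|(\tau I-A)^{-1}|$ over the $X$ in question, $|\xi|=1$ and $|\Im\tau|=\ep$ is a globally subanalytic function of $\ep$. Such a function is asymptotic to $c\,\ep^{-q}$ with some $q$ as $\ep\to 0$ (\cite{vdD}). What we have proved shows that $q\leq\nu$.
\qed

\section{Formal parametrix}
\label{sec:formal}

In this and the next section $P=L+B(X)$ satisfies (E), and $\rho=(\bar X,\bar\Xi)$ is a characteristic of multiplicity $r$ with $\bar X$ in the interior of $W$. From now on $z=(X,\Xi)=(t,x,\tau,\xi)$ denotes the {\it increment} from $\rho$.

\subsection{Algebra of formal symbols}

The next lemma is well known (\cite{IP}, \cite{Ho1}).
\begin{lem}
\label{lem:loc}
We have $\ord p=r$. The part $p_{\rho}(z)$ of degree $r$ of the Taylor series contains $\tau^r$ with a non-zero coefficient, and has only real zeros in $\tau$ when $(X,\xi)$ is real.
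\end{lem}
\begin{proof}
Near $z=0$ write $p(\rho+z)$ as a non-vanishing function times $\prod_{j=1}^r(\tau-\tau_j(X,\xi))$, a polynomial with smooth coefficients. The $\tau_j$ vanish at the origin and are real by Corollary \ref{cor:real}. The function $\sum\tau_j^2$ is smooth, nonnegative and zero at the origin, hence $\tau_j=O(|X|+|\xi|)$. Thus $\ord p=r$, and $p_{\rho}$ is a constant multiple of $\lim_{\ep\to 0}\prod(\tau-\tau_j(\ep X,\ep\xi)/\ep)$.
\end{proof}
Let ${\mathcal R}=\C[z,1/p_{\rho}]$. Denote by ${\mathcal S}$ the set of formal sums
\[
f=\sum_{j\geq 0}\;\sum_{k\geq k(j)}h^jf_{jk}(z)
\]
where $f_{jk}\in{\mathcal R}$ is homogeneous of degree $k$ and $k(j)$ is an integer depending on $f$. It is an associative algebra under the usual composition of symbols
\[
f\#g=\sum_{\al}\frac{h^{|\al|}}{\al!}\,\dif_{\Xi}^{\al}f\,D_X^{\al}g,
\]
and ${\mathcal A}=\C[[z,h]]$ is a subalgebra. By Taylor expansion at $\rho$ we regard smooth functions as elements of ${\mathcal A}$, and $1/p$ and the entries of $G_j$ as elements of ${\mathcal S}$. The lowest degree occurring in $G_j$ is $\ord G_j$. Put
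\[
{\mathcal P}=L(\rho+z)+hB(\bar X+X),\qquad G=\sum_{j\geq 0}h^jG_j.
\]
Then \eqref{eq:Gj} says that ${\mathcal P}\#G=I$. Since ${\mathcal P}$ is invertible modulo $h$ it has a left inverse too, hence $G\#{\mathcal P}=I$.
\begin{lem}
\label{lem:ore}
There is a scalar $0\neq Q\in{\mathcal A}$ such that all entries of $F=G\#Q$ belong to ${\mathcal A}$.
\end{lem}
\begin{proof}
The ring $({\mathcal A},\#)$ is complete and separated for the $h$-adic filtration, and its graded ring $\C[[z]][h]$ is a Noetherian domain. Hence it is a Noetherian domain on both sides (\cite[Chapter III, \S 2]{Bou}). It therefore has a skew field of right fractions, in which finitely many elements have a common right denominator (\cite[Chapter 2]{MR}).

Since $G\#{\mathcal P}=I$, the matrix ${\mathcal P}$ is injective on columns with entries in ${\mathcal A}$. It is then injective, hence invertible, over the skew field. Write its inverse as $F\#Q^{-1}$. Then ${\mathcal P}\#F=QI$, and multiplying by $G$ from the left we get $F=G\#Q$.
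\end{proof}

\subsection{Weighted homogeneous parts}

\begin{definition}\rm
Let $\mu>2$. The {\it weight} of $h^jf_{jk}$ is $k+\mu j$. We say that $f\in{\mathcal S}$ is {\it $\mu$-convergent} if only finitely many non-zero terms have weight below any given bound. If such an $f$ is not zero we denote by $v_{\mu}(f)$ the least weight and by $\ini f\in{\mathcal R}[h]$ the sum of the terms of this weight.
\end{definition}
Elements of ${\mathcal A}$ are $\mu$-convergent, and $\mu$-convergence implies $\mu'$-convergence for $\mu'>\mu$. The $\al$-th term of $\#$ raises the weight by $(\mu-2)|\al|$. Hence the $\mu$-convergent elements form a subalgebra, in which
\begin{equation}
\label{eq:mult}
v_{\mu}(f\#g)=v_{\mu}(f)+v_{\mu}(g),\qquad \ini(f\#g)=\ini f\cdot\ini g.
\end{equation}
For a matrix, convergence is understood entrywise and $v_{\mu}$ is the minimum over the entries. Since $\ord G_j\geq -(2j+1)r$, the series $G$ is $\mu$-convergent for $\mu>2r$.
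\begin{lem}
\label{lem:open}
If $G$ is $\mu$-convergent then it is $\mu'$-convergent for some $2<\mu'<\mu$.
\end{lem}
\begin{proof}
Let $G^{\flat}$ be the finite sum of the terms of $G$ of weight $\leq 0$. Then $R=I-{\mathcal P}\#G^{\flat}={\mathcal P}\#(G-G^{\flat})$ has only terms of positive weight. By the first expression the degrees in $z$ of its terms are bounded from below. So $R$ is $\mu'$-convergent for all $\mu'>2$. Terms containing a large power of $h$ have weight at least $1$ for all $\mu'>2$, and the remaining weights change by $O(|\mu-\mu'|)$. Hence $v_{\mu'}(R)>0$ for $\mu'$ near $\mu$. Then $G^{\flat}\#\sum_{k\geq 0}R^{\#k}$ is a $\mu'$-convergent right inverse of ${\mathcal P}$, and it must be $G$.
\end{proof}
We call a set of real numbers {\it discrete} if it has finitely many elements below any bound.
\begin{prop}
\label{pro:rational}
Let $\mu>2$ and assume that $G$ is $\mu'$-convergent for every $\mu'>\mu$. Put $\nu_0=v_{\mu}(Q)\geq 0$ and $q=\ini Q\in\C[z,h]$. Let $g_{\nu}$, a matrix over ${\mathcal R}[[h]]$, be the sum of the terms of $G$ of weight $\nu$ with respect to $\mu$. Then the $\nu$ with $g_{\nu}\neq O$ form a discrete subset of $[-\nu_0,\infty)$, and each $g_{\nu}$ is a polynomial matrix in $(z,h)$ divided by a power of $q$.
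\end{prop}
\begin{proof}
By \eqref{eq:mult} and Lemma \ref{lem:ore} we have $v_{\mu'}(G)=v_{\mu'}(F)-v_{\mu'}(Q)\geq -v_{\mu'}(Q)$. Letting $\mu'\downarrow\mu$ we see that $g_{\nu}=O$ for $\nu<-\nu_0$.

Denote by $Q_{\nu}$, $F_{\nu}$ the parts of weight $\nu$ of $Q$, $F$, which are polynomials. The part of weight $\nu+\nu_0$ of $G\#Q=F$ reads
\begin{equation}
\label{eq:rec}
g_{\nu}\,q=F_{\nu+\nu_0}-\sum\frac{h^{|\al|}}{\al!}\,\dif_{\Xi}^{\al}g_{\nu'}\,D_X^{\al}Q_{\nu''},
\end{equation}
where the sum is over $(\al,\nu'')\neq(0,\nu_0)$ with $Q_{\nu''}\neq 0$, and
\[
\nu-\nu'=\nu''-\nu_0+(\mu-2)|\al|.
\]
The right-hand side of the last equality runs over a discrete set $\Delta\subset(0,\infty)$. As $\nu'\geq -\nu_0$, the sum in \eqref{eq:rec} is finite. By induction on the integer part of $(\nu+\nu_0)/\min\Delta$ we conclude that $g_{\nu}$ has the stated form. The same induction shows that $g_{\nu}=O$ unless $\nu+\nu_0$ is the sum of a weight occurring in $F$ and finitely many elements of $\Delta$. These sums form a discrete set.
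\end{proof}

\section{Poles of the parametrix}
\label{sec:poles}

Throughout this section $\mu$ and $g_{\nu}$ are as in Proposition \ref{pro:rational}.

\subsection{Absence of poles in the lower half plane}

A pole produces a growing approximate solution. It is enough to follow this solution for a logarithmic time, as is usual in instability proofs (cf. \cite{LNT}), so that no phase function has to be constructed.
\begin{lem}
\label{lem:nopole}
Let $X^0=(t^0,x^0)$ and $\xi^0$ be real and $\eta>0$, and assume that $q(X^0,\tau,\xi^0,\eta)$ is not identically zero in $\tau$. Then no $g_{\nu}(X^0,\tau,\xi^0,\eta)$ has a pole in $\Im\tau<0$.
\end{lem}
\begin{proof}
Suppose that $g_{\nu_1}$ has a pole at $\tau=w$ with $\Im w<0$. Let $\gamma$ be a circle about $w$ such that $w$ is the only zero of $q(X^0,\cdot,\xi^0,\eta)$ in the closed disc, and put $\omega=\max_{\gamma}|\Im\tau|$. Choose a polynomial $f(\tau)$ and ${\bf v}\in\C^m$ with
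\begin{equation}
\label{eq:res}
\int_{\gamma}g_{\nu_1}(X^0,\tau,\xi^0,\eta)f(\tau){\bf v}\,d\tau\neq 0.
\end{equation}
Take $\chi(X)\in C_0^{\infty}$ equal to $1$ near $X^0$, such that $q(X,\tau,\xi^0,\eta)\neq 0$ for $X\in{\rm supp}\,\chi$ and $\tau\in\gamma$.

For small $\ep>0$ write the original variable as $\bar X+\ep X$ and put
\[
h=\eta\ep^{\mu},\qquad \hbar=\eta\ep^{\mu-2},\qquad \phi=\langle X-X^0,\bar\Xi+\ep\Xi\rangle/(\ep\hbar).
\]
Then $hP(e^{i\phi}a)=e^{i\phi}P_{\ep}a$, where
\[
P_{\ep}=L(\rho+\ep z)+\ep\hbar L(\bar X+\ep X,D_X)+hB(\bar X+\ep X).
\]
Expand $P_{\ep}$ in powers of $\ep$; only nonnegative exponents occur. The identity ${\mathcal P}\#G=I$ means that $g=\sum\ep^{\nu}g_{\nu}(z,\eta)$ is a formal solution of $P_{\ep}g=I$. By the associativity of the composition of symbols, or by differentiating this equation in $\Xi$, we find that
\[
a=\sum_{\al}\frac{\hbar^{|\al|}}{\al!}\,\dif_{\Xi}^{\al}g\,D_X^{\al}\chi
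\]
is a formal solution of $P_{\ep}a=\chi I$. The exponents of $\ep$ in $a$ form a discrete subset of $[-\nu_0,\infty)$. For $J>0$ let $a_J$ be the sum of the terms with exponent less than $J$. For $\xi=\xi^0$ and $\tau\in\gamma$ we have $a_J=O(\ep^{-\nu_0})$ and $P_{\ep}a_J-\chi I=O(\ep^J)$, together with all derivatives in $X$. Define
\[
u=\int_{\gamma}e^{i\phi}a_Jf(\tau){\bf v}\,d\tau,\qquad \xi=\xi^0.
\]
In the original variable $u\in C_0^{\infty}(V_N)$ for small $\ep$. Since $e^{i\phi}\chi f$ is entire in $\tau$,
\[
hPu=\int_{\gamma}e^{i\phi}(P_{\ep}a_J-\chi I)f{\bf v}\,d\tau.
\]

Put $\sigma=(t-t^0)/\hbar$. Then $\phi-\sigma\tau$ is real and independent of $\tau$. Let $\theta(\sigma)$ be smooth, equal to $0$ for $\sigma\leq 0$ and to $1$ for $\sigma\geq 1$. Let $\sigma_{\ep}=K\log(1/\ep)$, with $K>0$ to be chosen. We apply (E) to $\theta u$ up to the time $\sigma=\sigma_{\ep}$. Each derivative in the original variable costs at most $C\ep^{-\mu}$. Hence for $J>K\omega$
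\begin{equation}
\label{eq:upper}
\big|u|_{\sigma=\sigma_{\ep}}\big|\leq C\ep^{-\mu(N+1)}\big(\ep^{-\nu_0}+\ep^{J-K\omega}\big)\leq C'\ep^{-\mu(N+1)-\nu_0}.
\end{equation}

Next we estimate $u$ from below at $X=(t^0+\hbar\sigma,x^0)$, $0\leq\sigma\leq\sigma_{\ep}$. For small $\ep$ we have $\chi=1$ near these points, so that $a=g$ there. Expand each $g_{\nu}$ in powers of $\hbar\sigma$ by Taylor's formula. The coefficients are rational in $\tau$ and have no pole inside $\gamma$ other than $w$. The residue theorem shows that, up to a factor of modulus one,
\[
u=e^{i\sigma w}\sum_{\lambda<J}\ep^{\lambda}\Phi_{\lambda}(\sigma)+O\big(\ep^J(1+\sigma)^{C}e^{\omega\sigma}\big).
\]
Here $\lambda$ runs over a discrete set, and the $\Phi_{\lambda}$ are vector valued polynomials independent of $J$ and $K$. By \eqref{eq:res} we have $\Phi_{\nu_1}(0)\neq 0$. Let $\lambda_1$ be the least $\lambda$ with $\Phi_{\lambda}\not\equiv 0$. If $J>K\omega+|\lambda_1|$ then, for small $\ep$,
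\[
|u(t^0+\hbar\sigma_{\ep},x^0)|\geq c\,\ep^{\lambda_1-K|\Im w|}.
\]
Choose first $K$ with $K|\Im w|>\lambda_1+\nu_0+\mu(N+1)$, and then $J$. This contradicts \eqref{eq:upper} as $\ep\to 0$.
\end{proof}

\subsection{Denominators do not depend on $h$}

\begin{prop}
\label{pro:polyh}
Every $g_{\nu}$ is a polynomial in $h$. Consequently $G$ is $\mu$-convergent.
\end{prop}
\begin{proof}
Write a non-zero entry of $g_{\nu}$ as $\varphi/\psi$ with coprime $\varphi,\psi\in\C[z,h]$. Suppose that $\psi$ has an irreducible factor $\pi$ which depends on $h$. Since $\pi$ divides $q$ it is homogeneous for the weight. Put $\pi_0(z)=\pi(z,0)$.

We first show that $\pi_0$ divides a power of $p_{\rho}$. This is a version of Fatou's lemma on rational power series. As $\varphi$ and $\psi$ are coprime in $\C(z)[h]$, there are $a_1,a_2\in\C[z,h]$ with $a_1\varphi+a_2\psi=c$, where $0\neq c\in\C[z]$. Since $\varphi/\psi\in{\mathcal R}[[h]]$ it follows that
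\[
\pi\,\Theta=c,\qquad \Theta=(\psi/\pi)(a_1\varphi/\psi+a_2)\in{\mathcal R}[[h]].
\]
In particular $\pi_0\neq 0$. Suppose that an irreducible factor $f$ of $\pi_0$ does not divide $p_{\rho}$. Then $f$ is prime in ${\mathcal R}$, hence in ${\mathcal R}[[h]]$. It does not divide $\pi$, because $\pi$ is irreducible and depends on $h$. So if $f$ divides $c$ it divides $\Theta$, and can be cancelled. After finitely many steps $f$ no longer divides $c$. This contradicts $\pi_0(z)\Theta(z,0)=c$.

Let $n$ be the degree of the homogeneous polynomial $\pi_0$. By Lemma \ref{lem:loc} we can normalize $\pi$ so that $\pi_0$ contains $\tau^n$ with coefficient $1$, and $\pi_0$ has only real zeros in $\tau$ for real $(X,\xi)$. The coefficient of $h^j$ in $\pi$ has degree $n-\mu j$ in $z$, which is less than $n-2$ if $j\geq 1$. Therefore $n\geq 3$ and
\[
\pi=\tau^n+c_1(X,\xi)\tau^{n-1}+c_2(X,\xi)\tau^{n-2}+\sum_{k=3}^nc_k(X,\xi,h)\tau^{n-k},
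\]
where $c_1$ and $c_2$ do not depend on $h$, and $c_1$ is real for real $(X,\xi)$.

The resultant of $\pi$ and $\varphi$ with respect to $\tau$ is a non-zero polynomial. Hence, for a dense set of real $(X,\xi)$ and $h>0$, all zeros of $\pi$ are poles of $\varphi/\psi$ and $q$ is not identically zero in $\tau$. By Lemma \ref{lem:nopole} and continuity, the zeros of $\pi$ lie in $\Im\tau\geq 0$ for all real $(X,\xi)$ and $h>0$.

The sum of these zeros is $-c_1$, which is real, so all of them are real. The sum of their squares is $c_1^2-2c_2$, so they remain bounded as $h\to+\infty$. Thus the $c_k$ are polynomials in $h$ which are bounded on $h>0$, and they do not depend on $h$. This contradicts the choice of $\pi$, and proves the first assertion. The second follows because the weights occurring in $G$ form a discrete set.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:levi}}
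\label{sec:proof}

Let the Cauchy problem for $P$ be well-posed near the origin. By Lemma \ref{lem:E} the results of Sections \ref{sec:formal} and \ref{sec:poles} apply to every characteristic $\rho$ with $\bar X$ near the origin.

Let $\mu^*$ be the infimum of those $\mu>2$ for which $G$ is $\mu$-convergent. If $\mu^*>2$ then Proposition \ref{pro:polyh} shows that $G$ is $\mu^*$-convergent, and Lemma \ref{lem:open} gives a contradiction. Hence $G$ is $\mu$-convergent for all $\mu>2$. By Proposition \ref{pro:rational}
\[
\ord G_j+\mu j\geq -v_{\mu}(Q)\geq -v_3(Q),\qquad 2<\mu\leq 3.
\]
Letting $\mu\downarrow 2$ we obtain \eqref{eq:levi}.

Now let $L$ be strongly hyperbolic. Let $E$ be the matrix unit whose $(k,i)$ entry is $1$, and let $G'$ be the parametrix of $P+E$. For $\bar X$ near the origin both $G$ and $G'$ are $\mu$-convergent for all $\mu>2$. Denote their $(i,k)$ entries by $g$ and $g'$. From $G-G'=h\,G\#E\#G'$ we get $g-g'=h\,g\#g'$, that is
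\[
(1+hg)\#(1-hg')=1.
\]
By \eqref{eq:mult} the polynomial $\ini(1+hg)$ is a unit of ${\mathcal R}[h]$, so it does not contain $h$. This means that every term of $hg$ has positive weight. Since $i$ and $k$ are arbitrary,
\[
\ord G_j+\mu(j+1)>0,\qquad \mu>2,
\]
and therefore $\ord G_j\geq -2j-2$. This completes the proof of Theorem \ref{thm:levi}.

Take $B=O$ and $j=0$. Since $G_0=M/p$ and $\ord p=r$ we obtain $\ord M\geq r-2$. Restricted to the $\tau$ axis through $\rho$, the determinant $p$ vanishes exactly to order $r$. Hence the resolvent of $A(\bar X,\bar\xi)$ has a pole of order at most $2$ at $\bar\tau$. This proves Theorem \ref{thm:main}.
\qed

\section{Examples}
\label{sec:ex}

Let $d=1$ and consider $L_k=D_t-A^{(k)}(t)D_x$, $k=2,3$, with symmetrizers $S^{(k)}$:
\begin{gather*}
A^{(2)}=\begin{bmatrix}0&t^2\\1&0\end{bmatrix},\qquad S^{(2)}=\begin{bmatrix}1&0\\0&t^2\end{bmatrix},\\
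A^{(3)}=\begin{bmatrix}0&t&0\\1&0&0\\0&1&0\end{bmatrix},\qquad S^{(3)}=\begin{bmatrix}3&0&-t\\0&2t&0\\-t&0&t^2\end{bmatrix}.
\end{gather*}
Note that $A^{(k)}(0)$ is a single Jordan block of size $k$. The matrix $S^{(3)}$ is the B\'ezout matrix of $\tau^3-t\tau$ and its derivative. Its use together with a weight $t^{-n}$, and the comparison with a diagonal matrix below, are taken from \cite{NP}, \cite{Ni5}, \cite{Ni6}.
\begin{prop}
\label{pro:ex}
$L_2$ is strongly hyperbolic in both directions and $L_3$ is strongly hyperbolic for $t\geq 0$. Thus the sizes $2$ and $3$ in Theorem \ref{thm:main} and Corollary \ref{cor:three}, and the exponents $2$ and $3$ in Theorem \ref{thm:unif}, cannot be lowered.
\end{prop}
\begin{proof}
We may assume $B\in C_0^{\infty}(\R^2)$. Let $0<|t|\leq 1$, with $t>0$ in the case of $L_3$. There the system is strictly hyperbolic with speeds at most $1$, and $SA$ is symmetric. The form $S^{(3)}$ is equivalent to ${\rm diag}(1,t,t^2)$. In both cases, as quadratic forms,
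\[
t^2/C\leq S\leq C,\qquad \pm\,\dif_tS\leq CS/|t|,
\]
and consequently $|(SBw,w)|\leq C|t|^{-1}(Sw,w)$. For a solution of $Pu=f$ put
\[
e_k^2=\sum_{j\leq k}c_k^{2j}(S\dif_x^ju,\dif_x^ju)_{L^2(\R)}.
\]
If $c_k>0$ is small enough we obtain
\begin{equation}
\label{eq:ene}
de_k/dt\leq n|t|^{-1}e_k+C_k\|f\|_{H^k}
\end{equation}
with an integer $n$ independent of $k$.

If $T<0$, which concerns $L_2$ only, \eqref{eq:ene} gives $\|u(t)\|_{H^k}\leq C_k|t|^{-n-1}$ for $t<0$ and all $k$. Each integration of the equation in $t$ improves the exponent at the cost of one derivative in $x$. Hence $u$ is smooth up to $t=0$.

In $t\geq 0$ we subtract a smooth function having the Taylor series at $t=0$ prescribed by the equation. This reduces the problem to the case where $f$ is flat at $t=0$. Solve with zero data at $t=\ep$. Multiplying \eqref{eq:ene} by $t^{-n}$ we get $\|u(t)\|_{H^k}\leq C_{k,j}t^j$ for all $k$ and $j$, uniformly in $\ep$. A weak limit as $\ep\to 0$ is the required solution.

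For uniqueness in a triangle $V=\{-c<t<c-|x|\}$ use \eqref{eq:ene} with $k=0$ on the sections of $V$. The boundary terms have the right sign because the speeds are at most $1$, and a smooth solution which vanishes for $t<0$ is flat at $t=0$. Finally $L_2$ only changes sign under $(t,x)\mapsto(-t,-x)$, which gives the backward direction.
\end{proof}
\begin{remark}\rm
Let $d=1$ and
\[
A_1=\begin{bmatrix}t^3&t&0\\0&0&t\\0&0&-t^3\end{bmatrix}.
\]
The eigenvalues are simple for $t\neq 0$ and $A_1=O$ at $t=0$, so the conclusion of Theorem \ref{thm:main} holds at every characteristic. The $(1,3)$ entry of the resolvent is $t^2/(\tau(\tau^2-t^6))$, whose modulus at $\tau=it^3$ is $|\tau|^{-7/3}/2$. By Theorem \ref{thm:unif} this analytic system is not strongly hyperbolic in both directions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} S.~Benvenuti and A.~Bove, On a class of hyperbolic systems with multiple characteristics, Osaka J. Math. {\bf 35} (1998), 313--356.

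\bibitem{Bou} N.~Bourbaki, Commutative Algebra, Chapters 1--7, Springer, 1989.

\bibitem{BN1} A.~Bove and T.~Nishitani, Necessary conditions for the well-posedness of the Cauchy problem for hyperbolic systems, Osaka J. Math. {\bf 39} (2002), 149--179.

\bibitem{BN2} A.~Bove and T.~Nishitani, Necessary conditions for hyperbolic systems, Bull. Sci. Math. {\bf 126} (2002), 445--479; II, Japan. J. Math. {\bf 29} (2003), 357--388.

\bibitem{DT} A.~D'Agnolo and G.~Taglialatela, Sato--Kashiwara determinant and Levi conditions for systems, J. Math. Sci. Univ. Tokyo {\bf 7} (2000), 401--422.

\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz, Constructive Approximation, Springer, 1993.

\bibitem{vdD} L.~van den Dries, A generalization of the Tarski--Seidenberg theorem, and some nondefinability results, Bull. Amer. Math. Soc. {\bf 15} (1986), 189--193.

\bibitem{Ho1} L.~H\"ormander, The Cauchy problem for differential equations with double characteristics, J. Analyse Math. {\bf 32} (1977), 118--196.

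\bibitem{Ho2} L.~H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{IP} V.~Ja.~Ivrii and V.~M.~Petkov, Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well posed, Uspekhi Mat. Nauk {\bf 29} (1974), no.~5, 3--70.

\bibitem{Ka} K.~Kajitani, Strongly hyperbolic systems with variable coefficients, Publ. RIMS Kyoto Univ. {\bf 9} (1974), 597--612.

\bibitem{Lax} P.~D.~Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. {\bf 24} (1957), 627--646.

\bibitem{LNT} N.~Lerner, T.~Nguyen and B.~Texier, The onset of instability in first-order systems, J. Eur. Math. Soc. {\bf 20} (2018), 1303--1373.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, Noncommutative Noetherian Rings, Amer. Math. Soc., 2001.

\bibitem{Me} G.~M\'etivier, $L^2$ well-posed Cauchy problems and symmetrizability of first order systems, J. \'Ec. polytech. Math. {\bf 1} (2014), 39--70.

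\bibitem{Miz} S.~Mizohata, Some remarks on the Cauchy problem, J. Math. Kyoto Univ. {\bf 1} (1961), 109--127.

\bibitem{Ni1} T.~Nishitani, On strong hyperbolicity for first order systems, Proc. Japan Acad. Ser. A {\bf 61} (1985), 193--196.

\bibitem{Ni2} T.~Nishitani, Une condition n\'ecessaire pour les syst\`emes hyperboliques, Osaka J. Math. {\bf 26} (1989), 71--88.

\bibitem{Ni3} T.~Nishitani, Necessary conditions for strong hyperbolicity of first order systems, J. Analyse Math. {\bf 61} (1993), 181--229.

\bibitem{Ni4} T.~Nishitani, Hyperbolic Systems with Analytic Coefficients, Lecture Notes in Math. {\bf 2097}, Springer, 2014.

\bibitem{Ni5} T.~Nishitani, Diagonal symmetrizers for hyperbolic operators with triple characteristics, arXiv:2005.00717.

\bibitem{Ni6} T.~Nishitani, Cauchy problem for operators with triple effectively hyperbolic characteristics: Ivrii's conjecture, arXiv preprint, 2021.

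\bibitem{NP} T.~Nishitani and V.~Petkov, Cauchy problem for hyperbolic operators with triple effective characteristics on the initial plane, arXiv:1812.03787.

\bibitem{SK} M.~Sato and M.~Kashiwara, The determinant of matrices of pseudo-differential operators, Proc. Japan Acad. {\bf 51} (1975), 17--19.

\bibitem{Se} R.~T.~Seeley, Extension of $C^{\infty}$ functions defined in a half space, Proc. Amer. Math. Soc. {\bf 15} (1964), 625--626.

\bibitem{St} G.~Strang, Necessary and insufficient conditions for well-posed Cauchy problems, J. Differential Equations {\bf 2} (1966), 107--114.

\end{thebibliography}

\end{document}
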